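# The longest element on a cell module: a short proof

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $\mathcal H$ be the Hecke algebra of a finite Coxeter group $W$ with a positive weight function, and let $w_0$ be the longest element of $W$. Each two-sided cell $\mathbf c$ gives an $\mathcal H$-module with a Kazhdan–Lusztig basis $\{c_u^\dagger;\,u\in\mathbf c\}$. Write $a,a'$ for the values of the $\mathbf a$-function on $\mathbf c$ and $w_0\mathbf c$. Our subject is the following theorem.

(a) *On this module, $v^{a-a'}T_{w_0}$ acts by a signed permutation of the basis, with square $1$.*

For equal parameters it is due to Mathas [M]. Lusztig [L2, Theorem 2.3] proved it for every weight function satisfying P1–P15 of [L1, §14], by means of the asymptotic algebra and the characters of $\mathcal H$.

The simplest earlier proof that I know is Bonnafé's [B2, Remark 4.3], which assumes P1, P4, P8 and P9. It takes three facts from [B1, Proposition 1.4]:

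- a degree bound for the matrix of $T_{w_0}$;
- a bound for the inverse matrix, obtained from determinants;
- the action of $T_{w_0}^2$ on a left cell module, obtained by splitting it into simple modules.

It then passes to two-sided cells by P9 and finishes with the argument of [L2, 2.1–2.3]. That argument builds a bilinear form from the distinguished involutions. It finds the leading terms of the form from properties of the constants $\gamma_{x,y,z}$, and controls their signs one left cell at a time. (See also the book [B3]. I have not been able to consult [B3] or [M].)

The proof given here keeps the first degree bound and replaces the other steps by the classical identity
$$T_{w_0}c_u=\sum_y\overline{p_{y,u}}\,T_{w_0y}.$$
This identity turns the upper bound into a lower bound. It also shows that the elements $T_{w_0}c_u$ are orthonormal modulo $v$ for the standard form on $\mathcal H$. Since $T_{w_0}$ is self-adjoint, it follows that *its matrix on a cell is symmetric* (Lemma 1.3); this is the main new step. The equation $T_{w_0}^{-1}T_{w_0}=1$ then says that a sum of squares of integers equals $1$, and (a) follows.

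The proof occupies §1 and 2.1. It uses no simple modules, determinants, distinguished involutions or constants $\gamma_{x,y,z}$. It gives every assertion of [L2, Theorem 2.3], and of the fifteen properties it needs only P1 and P4. In 2.2–2.4, which are not part of the proof, we recover the explicit formulas of [L2].

Several ingredients are borrowed. The statement of Lemma 1.2 and the proof of its upper bound come from [B1]. Ending with a sum of squares, and getting the symmetries of the permutation from $\sigma$ and $\flat$, are ideas of [L2]. Dos Santos and Parkinson [DP] also exploit the self-adjointness of $T_{w_0}$, in work on cactus groups that takes (a) as an input.

**0.2. Notation.** We follow the conventions of [L1]. Let $S$ be the set of simple reflections, $l$ the length function and $L:W\to\mathbf N$ the weight function, with $L(s)>0$ for $s\in S$. Put $\mathcal A=\mathbf Z[v,v^{-1}]$. For $f\in\mathcal A$, $\deg f$ is the largest exponent in $f$, and $\deg 0=-\infty$.

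The $\mathcal A$-algebra $\mathcal H$ has a basis $\{T_x;\,x\in W\}$ with
$$T_xT_y=T_{xy}\ \text{ if } l(xy)=l(x)+l(y),\qquad T_s^2=1+(v^{L(s)}-v^{-L(s)})T_s\ \text{ for } s\in S.$$
It carries three involutions:

- the ring automorphism $h\mapsto\bar h$, with $\bar v=v^{-1}$ and $\overline{T_x}=T_{x^{-1}}^{-1}$;
- the $\mathcal A$-algebra automorphism $\dagger$, with $T_x^\dagger=(-1)^{l(x)}T_{x^{-1}}^{-1}$;
- the $\mathcal A$-algebra antiautomorphism $\flat$, with $T_x^\flat=T_{x^{-1}}$.

The basis element $c_x=\sum_yp_{y,x}T_y$ is characterized by $\overline{c_x}=c_x$ and $p_{y,x}\in\delta_{y,x}+v^{-1}\mathbf Z[v^{-1}]$, see [L1, 5.2]. In particular $c_x^\flat=c_{x^{-1}}$. Write
$$c_xc_y=\sum_zh_{x,y,z}c_z,\qquad \mathbf a(z)=\max_{x,y}\deg h_{x,y,z}.$$
The preorders $\le_{\mathcal L}$ and $\le_{\mathcal R}$ are generated by the relations $z\le_{\mathcal L}y$ and $z\le_{\mathcal R}x$ whenever $h_{x,y,z}\ne0$. Together they generate $\le_{\mathcal{LR}}$. The classes of the associated equivalence relations are the left, right and two-sided cells. For a two-sided cell $\mathbf c$, let $\mathcal H^{<\mathbf c}$ be the $\mathcal A$-span of the $c_z^\dagger$ with $z$ in a two-sided cell strictly below $\mathbf c$.

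We quote two elementary facts, which go back to [KL] and hold for every $L$. The first is the inversion formula [L1, 11.4]:
$$T_x=\sum_y(-1)^{l(xy)}p_{w_0x,w_0y}\,c_y.\tag{a}$$
The second is [L1, 11.7]:

(b) *The map $x\mapsto w_0x$ reverses each of $\le_{\mathcal L}$, $\le_{\mathcal R}$, $\le_{\mathcal{LR}}$.*

Until 2.3 our only hypotheses are the following.

**P1.** $\deg p_{1,x}\le-\mathbf a(x)$ for all $x\in W$.

**P4.** If $x\le_{\mathcal{LR}}y$, then $\mathbf a(x)\ge\mathbf a(y)$.

Set $\sigma(x)=w_0xw_0$ and
$$\alpha(x)=\mathbf a(x)-\mathbf a(w_0x).$$
Then $\alpha(w_0x)=-\alpha(x)$. By P4 and (b), $\alpha$ is constant on a two-sided cell $\mathbf c$, with value $a-a'$ in the notation of 0.1.

## 1. Preliminaries

**1.1.** Define $m_{z,u}\in\mathcal A$ by the first of the equalities
$$T_{w_0}c_u=\sum_zm_{z,u}c_z,\qquad T_{w_0}^{-1}c_u=\sum_z\overline{m_{z,u}}\,c_z.\tag{a}$$
The second is its image under the bar involution. If $m_{z,u}\neq0$, then $z\le_{\mathcal L}u$.

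Put $e_u=T_{w_0}c_u$. Since $c_u=\overline{c_u}=\sum_y\overline{p_{y,u}}\,T_{y^{-1}}^{-1}$ and $T_{w_0}=T_{w_0y}T_{y^{-1}}$, we have
$$e_u=\sum_y\overline{p_{y,u}}\,T_{w_0y}.\tag{b}$$

**Lemma 1.2.** *If $v^k$ occurs in $m_{z,u}$, then $\alpha(u)\le k\le\alpha(z)$.*

Expanding $T_{w_0}$ by 0.2(a) and multiplying by $c_u$ gives
$$m_{z,u}=\sum_y(-1)^{l(w_0y)}p_{1,w_0y}\,h_{y,u,z}.\tag{a}$$
In a nonzero term we have $z\le_{\mathcal R}y$, so $w_0y\le_{\mathcal R}w_0z$ by 0.2(b). By P1 and P4,
$$\deg p_{1,w_0y}\le-\mathbf a(w_0y)\le-\mathbf a(w_0z).$$
As $\deg h_{y,u,z}\le\mathbf a(z)$, we obtain $\deg m_{z,u}\le\alpha(z)$.

Expanding instead each $T_{w_0y}$ in 1.1(b) by 0.2(a) gives
$$m_{z,u}=(-1)^{l(w_0z)}\sum_y(-1)^{l(y)}p_{y,w_0z}\,\overline{p_{y,u}}.$$
On the last sum, the bar involution has the same effect as exchanging $u$ and $w_0z$. Hence $\overline{m_{z,u}}=\pm m_{w_0u,w_0z}$. By the first part, this has degree at most $\alpha(w_0u)=-\alpha(u)$, which is the lower bound. ∎

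**Lemma 1.3.** *If $\alpha(z)=\alpha(u)$, then $m_{z,u}=m_{u,z}\in\mathbf Zv^{\alpha(u)}$.*

Let $(\,,)$ be the symmetric $\mathcal A$-bilinear form on $\mathcal H$ with $(T_x,T_y)=\delta_{x,y}$. For $s\in S$ and $l(sx)>l(x)$, left multiplication by $T_s$ acts on the span of $T_x,T_{sx}$ by the symmetric matrix
$$\begin{pmatrix}0&1\\1&v^{L(s)}-v^{-L(s)}\end{pmatrix}.$$
So it is self-adjoint. A reduced word for $w_0$, read backwards, is again a reduced word for $w_0$. Hence left multiplication by $T_{w_0}$ is self-adjoint too.

By 1.1(b) we have $(e_x,e_z)\in\delta_{x,z}+v\mathbf Z[v]$. Multiplying 1.1(a) by $T_{w_0}$ gives $T_{w_0}e_u=\sum_xm_{x,u}e_x$, and every $m_{x,u}$ lies in $v^{\alpha(u)}\mathbf Z[v]$ by Lemma 1.2. Therefore
$$(T_{w_0}e_u,e_z)\equiv m_{z,u}\mod v^{\alpha(u)+1}\mathbf Z[v].$$
The left side is symmetric in $u,z$. So if $\alpha(z)=\alpha(u)=k$, then $m_{z,u}\equiv m_{u,z}$ modulo $v^{k+1}\mathbf Z[v]$. Both lie in $\mathbf Zv^k$ by Lemma 1.2, so they are equal. ∎

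## 2. The main results

**Theorem 2.1.** *Assume P1 and P4. Each two-sided cell $\mathbf c$ admits exactly one permutation $u\mapsto u^*$ and one family of signs $\epsilon_u=\pm1$ satisfying*
$$v^{a-a'}T_{w_0}c_u^\dagger\equiv\epsilon_uc_{u^*}^\dagger\mod\mathcal H^{<\mathbf c}\qquad(u\in\mathbf c).\tag{a}$$
*Here $a,a'$ are the values of $\mathbf a$ on $\mathbf c$ and $w_0\mathbf c$. For all $u\in W$,*
$$(u^*)^*=u,\qquad\epsilon_{u^*}=\epsilon_u,\qquad u^*\sim_{\mathcal L}u,\tag{b}$$
$$\sigma(u^*)=\sigma(u)^*=((u^{-1})^*)^{-1},\qquad\epsilon_u=\epsilon_{\sigma(u)}=\epsilon_{u^{-1}}.\tag{c}$$

By 1.1(a), the coefficient of $c_u$ in $T_{w_0}^{-1}T_{w_0}c_u=c_u$ is
$$\sum_z\overline{m_{u,z}}\,m_{z,u}=1.$$
By Lemma 1.2, a nonzero term has $\alpha(u)\le\alpha(z)\le\alpha(u)$. By Lemma 1.3, the equation therefore reads
$$\sum_{z;\ \alpha(z)=\alpha(u)}\bigl(v^{-\alpha(u)}m_{z,u}\bigr)^2=1,$$
and the quantities being squared are integers. So exactly one $z$ with $\alpha(z)=\alpha(u)$ has $m_{z,u}\ne0$. Call it $u^*$, and define the sign $\epsilon_u$ by
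$$m_{u^*,u}=(-1)^{l(w_0)}\epsilon_u\,v^{\alpha(u)}.\tag{d}$$
Since $m_{u,u^*}=m_{u^*,u}\ne0$, all three assertions in (b) follow. In particular $u\mapsto u^*$ permutes $\mathbf c$.

Applying $\dagger$ to the second equality in 1.1(a) gives
$$T_{w_0}c_u^\dagger=(-1)^{l(w_0)}\sum_{z\le_{\mathcal L}u}\overline{m_{z,u}}\,c_z^\dagger.$$
For $u\in\mathbf c$, the terms with $z\notin\mathbf c$ lie in $\mathcal H^{<\mathbf c}$. On $\mathbf c$ we have $\alpha=a-a'$, so the only other nonzero term is the one with $z=u^*$. By (d), this proves (a). Uniqueness holds because the $c_z^\dagger$ form a basis.

It remains to check (c). The argument above also shows:

(e) *$u^*$ is the only $z\in W$ with $m_{z,u}m_{u,z}\ne0$.*

From $T_{w_0}=T_{\sigma(x)}T_{w_0x^{-1}}=T_{w_0x^{-1}}T_x$ we get $T_{w_0}T_xT_{w_0}^{-1}=T_{\sigma(x)}$. Thus conjugation by $T_{w_0}$ permutes the standard basis and commutes with the bar involution, so it takes $c_x$ to $c_{\sigma(x)}$. It follows that
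$$T_{w_0}(T_{w_0}c_u)T_{w_0}^{-1}=T_{w_0}c_{\sigma(u)}=c_uT_{w_0}=(T_{w_0}c_{u^{-1}})^\flat.$$
Comparing coefficients of $c_z$ gives
$$m_{\sigma(z),u}=m_{z,\sigma(u)}=m_{z^{-1},u^{-1}}.\tag{f}$$
Exchanging $z$ and $u$ gives $m_{u,\sigma(z)}=m_{\sigma(u),z}=m_{u^{-1},z^{-1}}$. By (e), the three conditions
$$\sigma(z)=u^*,\qquad z=\sigma(u)^*,\qquad z^{-1}=(u^{-1})^*$$
are therefore equivalent. This is the first half of (c). For the $z$ satisfying them, putting $v=1$ in (f) and using (d) gives the second half. ∎

**2.2.** By 2.1(c) and 2.1(b), $(u^*)^{-1}=(\sigma(u)^{-1})^*\sim_{\mathcal L}\sigma(u)^{-1}$. So $u^*$ lies in the left cell of $u$ and in the right cell of $\sigma(u)$. This is [L2, 2.4], now under P1 and P4 alone.

**2.3.** From here on we assume P1–P15. Let $\gamma_{x,y,z^{-1}}$ be the coefficient of $v^{\mathbf a(z)}$ in $h_{x,y,z}$. Let $\mathcal D=\{d\in W;\ \deg p_{1,d}=-\mathbf a(d)\}$, and for $d\in\mathcal D$ let $n_d$ be the leading coefficient of $p_{1,d}$. We use the following properties from [L1, 14.2].

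- If $d\in\mathcal D$ and $\gamma_{x,y,d}\ne0$, then $\gamma_{x,y,d}=n_d=\pm1$ (P2, P5).
- $\gamma_{x,y,z}=\gamma_{y,z,x}$ (P7).
- If $\gamma_{y,u,z^{-1}}\neq0$, then $y\sim_{\mathcal L}u^{-1}$, $z\sim_{\mathcal L}u$ and $z\sim_{\mathcal R}y$ (P8).
- The left cell of $x$ contains exactly one element $d_x$ of $\mathcal D$ (P13).

As in the proof of [L2, Theorem 2.5], take $z,u\in\mathbf c$ and extract the coefficient of $v^{a-a'}$ from 1.2(a). By the estimates in 1.2, the term indexed by $y$ can contribute only if $\gamma_{y,u,z^{-1}}\ne0$ and $w_0y\in\mathcal D$. By P8 and 0.2(b), this forces $w_0y=d_{w_0u^{-1}}$ and $\mathbf a(w_0y)=a'$. Comparing with 2.1(d), we find
$$\delta_{z,u^*}\,\epsilon_u=(-1)^{l(w_0d)}\,n_d\,\gamma_{w_0d,u,z^{-1}},\qquad d=d_{w_0u^{-1}}.\tag{a}$$
This is the description of $u^*$ and $\epsilon_u$ in [L2, Theorem 2.5].

Suppose that $L=l$. Then $p_{1,d}\in v^{-l(d)}\mathbf N[v^2]$ and $h_{x,y,z}\in\mathbf N[v,v^{-1}]$, by [KL] and [EW]. So $n_d>0$, the $\gamma_{x,y,z}$ are nonnegative, and $l(d)\equiv\mathbf a(d)=a'$ modulo $2$. Thus (a) gives Mathas's sign $\epsilon_u=(-1)^{l(w_0)+a'}$.

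**2.4.** Let $J$ be the asymptotic ring, with basis $\{t_z;\,z\in W\}$. Lusztig's homomorphism $\phi:\mathcal H\to\mathcal A\otimes J$ is the $\mathcal A$-linear map with
$$\phi(c_x^\dagger)=\sum_zh_{x,d_z,z}\,n_{d_z}t_z.$$
By linearity, for any $h\in\mathcal H$ the coefficient of $t_z$ in $\phi(h)$ is $n_{d_z}$ times the coefficient of $c_z^\dagger$ in $hc_{d_z}^\dagger$. Taking $h=T_{w_0}$ and using 2.1(a),(b), we obtain
$$\phi(T_{w_0})=\sum_{d\in\mathcal D}n_d\,\epsilon_d\,v^{\mathbf a(w_0d)-\mathbf a(d)}\,t_{d^*}.$$
This is [L2, Corollary 2.8]. There the factor $n_d$ appears as $\gamma_{w_0d',d,(d^*)^{-1}}$ with $d'=d_{w_0d^{-1}}$. That number is nonzero by 2.3(a), so it equals $n_d$ by P7, P2 and P5.
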